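\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact phase boundaries of a two-dimensional Bose gas quenched into a disordered potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a two-dimensional Bose gas suddenly exposed to a random potential equilibrates on one side or the other of a Kosterlitz-Thouless transition. For the same lattice Gross-Pitaevskii model, we rigorously analyze the equilibrium state that the quench selects. At any interaction strength, weak quenches give algebraic coherence and strong quenches give exponential coherence. At strong interaction, we obtain the exact boundary in terms of the quench parameters, with nothing to fit. We also prove that the equilibrium transition line never reaches zero temperature, and we find its asymptotics at small hopping and at strong disorder. Thermalization itself is assumed, not proved.
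\end{abstract}

\maketitle

When an isolated ergodic system is quenched, its conserved quantities decide which phase it ends up in \cite{Polkovnikov}. For a two-dimensional (2D) Bose gas, the candidates are a normal fluid with exponentially decaying coherence and a superfluid with algebraic coherence. They are separated by a Kosterlitz-Thouless (KT) transition \cite{KT}, signatures of which have been seen in cold atoms \cite{Hadzibabic} and in fluids of light \cite{Situ,Abuzarli}.

Scoquart, Delande and Cherroret \cite{SDC} found this transition numerically after switching on a random potential in a lattice Gross-Pitaevskii equation. Following \cite{Bertoli}, they described the critical line by combining Bogoliubov theory with the Nelson-Kosterlitz relation. That description takes the temperature and chemical potential from the simulations and needs a $22\%$ adjustment of the interaction. In its weak-disorder form it also reaches zero temperature at a finite disorder. Beyond weak disorder, the available information comes from Monte Carlo calculations \cite{Carleo} and from estimates of the tunneling between condensate puddles \cite{Falco}.

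Rigorous results exist for related spin models. The KT phase of the XY model was established in \cite{FS,vEL}. It was extended to diluted lattices and to the clean $|\psi|^4$ model in \cite{DG}, and to the diluted Villain model in \cite{DEG}. The critical point of the XY model is now known to be continuous under dilution \cite{Pei}. These works do not locate the transition of the disordered gas, whose phases are coupled through fluctuating, correlated and unbounded amplitudes, and whose temperature is set by the quench.

In this letter we solve two problems for the model of \cite{SDC}. First, we prove that both phases are selected by suitable quenches, and we find the exact boundary at strong interaction. Second, we determine the equilibrium transition temperature in regimes where the disorder is not a perturbation. Complete proofs are given in the Supplemental Material.

Consider a complex field $\psi_x=r_xe^{i\theta_x}$ on $\Z^2$, evolving as $i\partial_t\psi_x=\partial H/\partial\psi_x^*$ with
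\begin{equation}
H=-2J\sum_{\av{xy}}r_xr_y\cos(\theta_x-\theta_y)+\sum_x\Big(V_xr_x^2+\frac g2r_x^4\Big).
\end{equation}
The $V_x$ are independent centered Gaussian variables of variance $\sigma^2$. Their average is denoted by an overbar, and $|x|=|x_1|+|x_2|$. Up to a multiple of $N=\sum_xr_x^2$, this is the discretized model of \cite{SDC}. In their notation $J=1/(2m\delta^2)$ and $\sigma^2=\gamma/\delta^2$, where $m$ is the mass, $\delta$ the lattice step and $\gamma$ the disorder strength. With $\rho$ the density per site, our $g\rho$ is their interaction energy $g\rho_0$. The initial state $\psi_x=\sqrt\rho\,e^{ik_0\delta x_1}$ has energy per site
\begin{equation}
\cE=-4J\rho+4J\rho\sin^2(k_0\delta/2)+g\rho^2/2 .
\end{equation}

We identify the late-time state with the Gibbs state that has the same $\rho$ and $\cE$. This is our only physical assumption, and the simulations of \cite{SDC} support it. Let $\av{\cdot}$ be the average with weight $e^{-\beta(H-\mu N)}$, $\beta=1/T$, in a box $\Lambda$ outside which $\psi=0$, and let $\Lambda\uparrow\Z^2$. With $Z$ the partition function and $P=\lim|\Lambda|^{-1}\overline{\ln Z}$, the equilibrium parameters minimize
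\begin{equation}\label{Phi}
\Phi=P+\beta(\cE-\mu\rho),
\end{equation}
a convex function of $(\beta,\beta\mu)$. The energy $\cE$ lies between the ground-state energy and the infinite-temperature value $g\rho^2$, that is, in the positive-temperature region \cite{Rasmussen}. Our statements hold for every minimizer. The coherence function is
\begin{equation}
g_1(x)=\overline{\av{\psi_0^*\psi_x}}\big/\overline{\av{r_0^2}} .
\end{equation}
We show that $g_1(x)\le C|x|^{-\eta}$ with some $\eta>0$ at every $T>0$. We call the gas \emph{superfluid} if also $g_1(x)\ge c/|x|$ for all $x\ne0$, and \emph{normal} if $g_1(x)\le Ce^{-c|x|}$. Here and below, $c$ and $C$ denote positive constants.

Our first result concerns the quench. Let $K_c$ be the critical coupling of the clean XY model with weight $\exp[K\sum_{\av{xy}}\cos(\theta_x-\theta_y)]$, and let $u(K)$ be its nearest-neighbor correlation.

\medskip\noindent\textbf{Theorem 1.}
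\emph{(a) For any $J,g,\rho>0$, the equilibrium state is superfluid if $\sigma>0$ and $|k_0|$ are small enough. It is normal, for every $k_0$, if $\sigma$ is large enough.}

\emph{(b) Let $g\rho/J\to\infty$ at fixed $k_0\delta$ and fixed $\sigma^2/(2g\rho J)=\gamma m/g\rho_0>0$, and set}
\begin{equation}\label{X}
X=\frac{\gamma m}{g\rho_0}+4\sin^2\frac{k_0\delta}{2}.
\end{equation}
\emph{Then $2J\rho/T$ tends to the unique solution $K(X)$ of $X=1/K+4[1-u(K)]$. For $g\rho/J$ large enough, the state is superfluid if $X<X_c$ and normal if $X>X_c$, where}
\begin{equation}\label{Xc}
X_c=\frac1{K_c}+4[1-u(K_c)].
\end{equation}

The published Monte Carlo values $K_c\simeq1.12$ and $u(K_c)\simeq0.72$ \cite{MC} give $X_c\simeq2.0$. Equations (\ref{X}) and (\ref{Xc}) express an energy balance. In units of $J\rho$, the quench supplies an energy $X$ per site, made of the kinetic energy of the flow and the energy $\sigma^2/2g$ released when the density adapts to the potential. Density fluctuations take $T/2$, and phase fluctuations take the rest. The reduction of a clean lattice gas to an XY model is a known approximation \cite{Trombettoni,Small}. Theorem 1(b) proves that it gives the true infinite-volume boundary, including in the presence of an unbounded random potential. The simulations of \cite{SDC} have $g\rho/J=0.45$, so that only part (a) applies to them.

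Our second result concerns the equilibrium line at fixed density, with $\mu$ minimizing $P-\beta\mu\rho$ at each $T$. Let $T_-$ be the largest temperature below which the gas is always superfluid. Let $T_+\ge T_-$ be the smallest temperature above which it is always normal. The Thomas-Fermi chemical potential $\mu_*$ and the fraction $p$ of sites that it fills, the puddles, are defined by
\begin{equation}\label{TF}
F(\mu)\equiv\overline{(\mu-V_0)_+},\qquad F(\mu_*)=g\rho,\qquad p=\PP(V_0<\mu_*).
\end{equation}
Let $p_c(n)$ be the site percolation threshold of $\Z^2$ when sites with $|x-y|\le n$ are linked, with $p_c(0)=1$. Let $r_c$ be the critical linking distance, in the same norm, for Poisson points of unit density.

\medskip\noindent\textbf{Theorem 2.}
\emph{(a) For all $J,g,\rho,\sigma>0$, one has $0<T_-\le T_+<\infty$.}

\emph{(b) Fix $g,\rho,\sigma$ such that $p_c(n)<p<p_c(n-1)$. Then, for small $J$,}
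\begin{equation}\label{stair}
cJ^n\le T_-\le T_+\le CJ^n .
\end{equation}

\emph{(c) Fix $J,g,\rho$. As $\sigma\to\infty$,}
\begin{equation}\label{strong}
\ln\frac{J\rho}{T_\pm}=[1+o(1)]\,\frac{r_c}{2^{1/4}}\Big(\frac{\sigma}{g\rho}\Big)^{1/2}\Big(\ln\frac\sigma J\Big)^{3/4}.
\end{equation}

The classical field thus has no critical disorder at equilibrium, and the endpoint found by extrapolating the weak-disorder formula does not exist. At small hopping, the transition temperature instead loses one power of $J$ each time the puddles must tunnel one site further in order to percolate. With the known values $p_c(1)\simeq0.593$ and $p_c(2)\simeq0.289$ \cite{Gouker}, the first two steps are at $\sigma/g\rho\simeq1.9$ and $5.5$. In Eq.~(\ref{strong}), $r_c\simeq1.48$ \cite{Mertens}. The idea that a critical tunneling distance sets the energy scale comes from the theory of hopping conduction and dilute magnets \cite{AHL,KSS}. Theorem 2 proves it for the KT transition of the Bose field, with matching upper and lower bounds.

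Together, the two theorems explain why a strong quench destroys superfluidity. A superfluid state exists at every disorder strength, but the heat released by the quench puts it out of reach.

The proofs rest on three comparisons. The averaged coherence is at most that of a clean gas with interaction $g/(1+\sigma^2/gT)$. It is also at most that of a Gaussian field coupled to one rotor per puddle, for which the field can be integrated out exactly. Finally, it is bounded below through a Villain network built on the tunneling paths. This last step extends to arbitrarily long paths, with explicit temperature dependence, a strategy used in \cite{DG,DEG,GM}.

In conclusion, we have established both phases of the quenched disordered gas and located their boundary exactly in several limits. We have not proved thermalization, nor that $T_-=T_+$ at finite parameters. Our results concern the classical field. In an atomic gas, quantum fluctuations will take over at the very low temperatures of Eq.~(\ref{strong}).

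\clearpage
\section*{\Large Supplemental Material}

\section*{Correlation inequalities}

Inequalities are derived in a finite box, uniformly in its size. We write $G(x,y)=\av{\psi_x^*\psi_y}$ and $A=I_1/I_0$, a ratio of modified Bessel functions.

\subsection*{Known results}

\noindent(K1) \emph{Ginibre} \cite{Ginibre}. Take any weight $\exp[\sum K_{xy}r_xr_y\cos(\theta_x-\theta_y)]\prod_xd\nu_x(r_x)d\theta_x$ with $K_{xy}\ge0$. Products of nonnegative nondecreasing functions of single amplitudes and of cosines of integer combinations of phases have nonnegative means and covariances. Their means therefore increase if a coupling is raised, or if some $\nu_x$ is multiplied by a nondecreasing function. In particular they increase with $\Lambda$ and $\mu$, and decrease with each $V_x$.

\noindent(K2) \emph{Harris} \cite{Grimmett}. Decreasing functions of independent variables are positively correlated.

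\noindent(K3) \emph{Amos} \cite{Amos}. $A(z)\ge z/(1+\sqrt{1+z^2})$. Hence $A(z)\ge z/(2+z)$ and $A(z)\ge1-1/z$.

\noindent(K4) \emph{Liggett-Schonmann-Stacey} \cite{LSS}. For each $R$ and $q<1$ there is $\epsilon>0$ with the following property. If $0/1$ variables on the sites or bonds of $\Z^2$ each equal $1$ with probability at least $1-\epsilon$, conditionally on all those farther than $R$, then they dominate independent variables of mean $q$.

\noindent(K5) \emph{Clean XY model.} Correlations decay exponentially for $K<K_c$ \cite{vEL}. The pressure $f(K)$ is differentiable, with $f'=2u$ \cite{BFL}. For any translation-invariant ferromagnetic couplings that decay exponentially, correlations are bounded by a decaying power of the distance \cite{MS}.

\noindent(K6) \emph{Diluted XY model} (\cite{Pei}, Corollary 1.2). If sites are kept with probability $q$ and $q^2(1-e^{-8K})\ge1-e^{-8K_c}$, the averaged correlation is at least $1/(8|x|)$.

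\noindent(K7) \emph{Diluted Villain model} (\cite{DEG}, Theorem 1 of the introduction and the remark following it). A Villain bond of resistance $t$ has weight $\sum_{k\in\Z}e^{-k^2t/2+ik\theta}$. There is $t_*\in(0,1]$ such that, if bonds of resistance $t_*$ are kept with probability $3/4$, the averaged correlation is at least $c/|x|$. Villain correlations decrease with each resistance, since a Villain bond is a limit of XY chains.

\noindent(K8) \emph{Simon-Lieb inequality} \cite{BFS}. In the clean $|\psi|^4$ model, if $0\in S$ and $x\notin S$, then $G(0,x)\le\beta J\sum G_S(0,y)G(z,x)$. The sum runs over the bonds from $y\in S$ to $z\notin S$, and $G_S$ is computed in $S$. By iteration, $G$ decays exponentially if $\beta J\sum G_S(0,y)<1$.

\medskip
To prove superfluidity it suffices to bound $\Gamma(x)=\overline{\av{\cos(\theta_0-\theta_x)}}$ from below. Indeed, (K1) and (K2) give
\begin{equation}\label{Gamma}
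\overline{G(0,x)}\ge\big(\overline{\av{r_0}}\big)^2\,\Gamma(x),\qquad\Gamma(x+y)\ge\Gamma(x)\Gamma(y).
\end{equation}
For the second inequality, fix $\theta_x=0$ by symmetry and expand $\cos(\theta_0-\theta_{x+y})$. The product of cosines is bounded below by (K1). The product of sines has nonnegative mean, because the signs of the sines form a ferromagnetic Ising model given the remaining variables. Averaging with (K2) concludes.

\subsection*{Comparison with a clean gas}

At $J=0$, $r_x^2$ is a Gaussian variable of mean $(\mu-V_x)/g$ and variance $T/g$, conditioned to be positive. By (K1), $\av{r_x^2}\ge(\mu-V_x)/g$ for all $J$. It follows that
\begin{equation}
\hat Z(V)=Z(V)\prod_xe^{-\beta(\mu-V_x)^2/2g}
\end{equation}
decreases with each $V_x$, as does $G$. Then (K2) gives $\overline G\le\overline{\hat ZG}/\overline{\hat Z}$. In $\hat Z$ the single-site weight is $\exp\{-\beta g[r^2-(\mu-V_x)/g]^2/2\}$, which can be averaged explicitly. We obtain
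\begin{equation}\label{clean}
\overline{G(0,x)}\le G'(0,x),\qquad g'=\frac{g}{1+\sigma^2/gT},
\end{equation}
where $G'$ refers to the clean gas with the same $\beta J$ and single-site weight $\exp[-\beta g'(r^2-\mu/g)^2/2]$.

\subsection*{Comparison with a network of rotors}

Choose $U\ge8J$ and define
\begin{equation}\label{b}
D_x=(\mu+U-V_x)_+,\qquad b_x=2(D_x/3)^{3/2}g^{-1/2}+(D_xT)^{1/2}.
\end{equation}
We claim that the ratio of $e^{-\beta Ur^2}I_0(2\beta b_xr)$ to the true single-site weight is nondecreasing in $r$. Dropping the index $x$, its logarithmic derivative is at least $2\beta[bA(2\beta br)-Dr+gr^3]$. By (K3), this is nonnegative provided
\begin{equation}
(D-gr^2)+\beta b\,(Dr-gr^3)\le\beta b^2 .
\end{equation}
The maximum of $Dr-gr^3$ is the first term of $b$, and $D\le\beta b(DT)^{1/2}$, so the claim holds.

By (K1), $G$ increases when each single-site weight is replaced by
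\begin{equation}
e^{-\beta Ur^2}I_0(2\beta b_xr)=\int\frac{d\varphi_x}{2\pi}\,e^{-\beta U|\psi_x|^2+2\beta b_x\mathrm{Re}(\psi_xe^{-i\varphi_x})}.
\end{equation}
The field $\psi$ is now Gaussian at fixed $\varphi$. Its covariance is $TR$, where $R=(U-J\mathsf A)^{-1}$ and $\mathsf A$ is the adjacency matrix of $\Lambda$. The Neumann series gives $0\le R_{xy}\le(2/U)\zeta^{|x-y|}$ with $\zeta=4J/U\le1/2$. Integrating out $\psi$ yields
\begin{equation}\label{rotor}
G(0,x)\le TR_{0x}+\sum_{y,z}R_{0y}\,b_yb_z\av{\cos(\varphi_y-\varphi_z)}\,R_{zx},
\end{equation}
where the $\varphi$ form an XY model with couplings
\begin{equation}\label{Kyz}
K_{yz}=2\beta b_yb_zR_{yz}\le(4\beta/U)\,b_yb_z\,\zeta^{|y-z|}.
\end{equation}
Applying this to the clean gas in Eq.~(\ref{clean}) and using (K5), we find $g_1(x)\le C|x|^{-\eta}$ for all parameters.

\section*{Identification of the two phases}

\subsection*{Percolation of puddles}

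Mark sites independently with probability $q$. An \emph{$n$-chain} is a sequence of marked sites with successive distances at most $n$. Let $\chi_n(q)$ be the mean number of sites joined by $n$-chains to a given marked site, so that $\chi_0=1$. For $\ell\ge n$, let $\pi_n(q,\ell)$ be the probability that an $n$-chain in $[-4\ell,4\ell]\times[-\ell,\ell]$ joins $\{x_1\le-3\ell\}$ to $\{x_1\ge3\ell\}$. We need three facts.

\noindent(P1) If $q<p_c(n)$, connection probabilities decay exponentially and $\chi_n(q)<\infty$. This is the sharpness of the percolation transition \cite{Grimmett,AB}.

\noindent(P2) If $q>p_c(n)$, then $\pi_n(q,\ell)\to1$ as $\ell\to\infty$, and the same holds for any aspect ratio.

To see this, open every bond that lies on a shortest path between marked sites at distance at most $n$. The resulting process is symmetric and positively associated, and it percolates. By the square-root trick \cite{Grimmett}, large rectangles are crossed in the short direction with probability tending to one. Theorem 1 of \cite{KST} transfers this to the long direction for any such process. Every open path is followed, within distance $n$, by an $n$-chain. Indeed, if two of the shortest paths meet, each has an endpoint within $n/2$ of the meeting point.

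\noindent(P3) One has $n^2p_c(n)\to r_c^2$. Moreover, let $n\to\infty$ with $n^2q\to w$. If $w<r_c^2$, then $\chi_n(q)=O(n^2)$. If $w>r_c^2$, then for each $\epsilon>0$ there is $M$ such that $\pi_n(q,Mn)\ge1-\epsilon$ for large $n$.

To prove this, tile the plane with cells of side $d$, and mark the cells that contain a point. Points within distance $d(n_0-2)$ lie in cells at distance at most $n_0$. Conversely, points in such cells are within distance $d(n_0+2)$. For Poisson points, cells are marked with probability $1-e^{-d^2}$, so that
\begin{equation}
1-e^{-r_c^2/(n_0+2)^2}\le p_c(n_0)\le1-e^{-r_c^2/(n_0-2)^2}.
\end{equation}
This gives the first claim. For lattice sites, take $d=\lceil n/(n_0-2)\rceil$ if $w<r_c^2$, and $d=\lfloor n/(n_0+2)\rfloor$ if $w>r_c^2$. The marking probability of a cell tends to $1-e^{-w/(n_0\mp2)^2}$. For a large fixed $n_0$, this is below $p_c(n_0)$ in the first case and above it in the second. Applying (P1) or (P2) to the cells gives the other two claims.

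\subsection*{Normal phase}

\noindent\textbf{Criterion N.} \emph{Let $U\ge8J$, $n\ge1$ and $q=\PP(V_0<\mu+U)$. The gas is normal if $q<p_c(n-1)$ and}
\begin{equation}\label{N}
\frac{256\,n}{U}\Big(\frac{4J}U\Big)^n\chi_{n-1}(q)\;\overline{\Big(D_0+\frac{D_0^3}{gT}\Big)}<1 .
\end{equation}

Mark the sites with $b_x>0$. In the XY model (\ref{Kyz}), open each link with probability $1-e^{-K_{yz}[1+\cos(\varphi_y-\varphi_z)]}\le2K_{yz}$, independently given the angles \cite{ES}. Given the open links, distinct clusters can be rotated independently. Hence $\av{\cos(\varphi_y-\varphi_z)}$ is at most the probability that $y$ and $z$ are connected when links are opened independently with probability $\min(1,2K_{yz})$.

A self-avoiding path from $y$ to $z$ splits into disjoint $(n-1)$-chains, from $u_i$ to $v_i$ for $i=0,\dots,k$, joined by $k$ links of length at least $n$. Here $u_0=y$, $v_k=z$, and $u_i=v_i$ is allowed. We bound the connection probability by a sum over $k$ and these endpoints. Including the prefactor $b_yb_z$, each term contains $\prod_ib_{u_i}b_{v_i}$. Given the marked set, the $b_x$ are independent, so this product has mean at most $(\overline{b_0^2}/q)^{k+1}$. By the van den Berg-Kesten inequality \cite{Grimmett}, the disjoint chains exist with probability at most $\prod_iq\,\tau(v_i-u_i)$. Here $\tau(x)$ is the probability that a marked origin is joined to $x$. Therefore, for $a\ge0$,
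\begin{equation}\label{series}
\sum_ze^{a|z-y|}\,\overline{b_yb_z\av{\cos(\varphi_y-\varphi_z)}}
\le\sum_{k\ge0}\Big[\overline{b_0^2}\sum_x\tau(x)e^{a|x|}\Big]^{k+1}\Big[\frac{8\beta}U\sum_{|x|\ge n}(\zeta e^a)^{|x|}\Big]^k .
\end{equation}
We have $b_0^2\le2T[D_0+D_0^3/gT]$ and $\sum_{|x|\ge n}\zeta^{|x|}\le16n\zeta^n$. At $a=0$, the ratio of this geometric series is thus at most the left side of Eq.~(\ref{N}). By (P1), the series still converges for small $a>0$. Equation (\ref{rotor}) then gives exponential decay of $g_1$.

\subsection*{Superfluid phase of a nearly uniform gas}

Let $\PP_B$ be the Gibbs measure in a box $B$ centered at the origin.

\medskip\noindent\textbf{Criterion S1.} \emph{For each $B$ and $K>K_c$ there is $\epsilon>0$ such that the gas is superfluid whenever, for some $s>0$, one has $2\beta Js^2\ge K$ and $\overline{\PP_B(r_0<s)}\le\epsilon$.}

\medskip
Call $x$ regular if $\PP_{x+B}(r_x<s)\le\sqrt\epsilon$. This event depends only on the potential in $x+B$, and it has probability at least $1-\sqrt\epsilon$. Now fix $V$ and the amplitudes outside $x+B$. By (K1), removing the bonds that leave $x+B$ can only raise the probability of $r_x<s$. For regular $x$, this conditional probability is therefore at most $\sqrt\epsilon$.

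We apply (K4) twice, first to the amplitudes at fixed $V$ and then to the regular sites. The set $\{x:r_x\ge s\}$ then dominates site percolation with a density that tends to one as $\epsilon\to0$. Given the amplitudes, the phases form an XY model whose couplings on this set are at least $K$. The criterion follows from (K1), (K6) and Eq.~(\ref{Gamma}).

\subsection*{Superfluid phase of tunnel-coupled puddles}

\noindent\textbf{Criterion S2.} \emph{There are absolute constants $\epsilon_0,C_0>0$ such that the gas is superfluid if, for some $2J\le U\le W$ and integers $1\le n\le\ell$,}
\begin{equation}\label{S2}
\pi_n\big(\PP(V_0\le\mu-U),\ell\big)\ge1-\epsilon_0,\qquad
\ell^2\,\PP(V_0>\mu+W)\le\epsilon_0,\qquad
\mathcal K\equiv\frac{JU}{8gT}\Big(\frac J{8W}\Big)^{n-1}\ge C_0\ell^4 .
\end{equation}

\emph{Step 1: amplitudes along a tunneling path.} Let $h(r)$ be the probability density of $r_x$ given $V$ and all other amplitudes. For any neighbor $y$, (K1) bounds the phase correlation of the bond $xy$ below by its isolated value $A(2\beta Jrr_y)$. The other bonds have nonnegative correlations. With (K3), this gives
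\begin{equation}\label{force}
(\ln h)'(r)\ge\frac1r+2\beta\big[Jr_yA(2\beta Jrr_y)-(V_x-\mu)r-gr^3\big]\ge2\beta\big[Jr_y-(V_x-\mu)r-gr^3\big].
\end{equation}
Set $s_j=(U/8g)^{1/2}(J/8W)^j$, and mark the sites with $V_x\le\mu-U$. We use the fact that, if $h(r+s)\ge e^Lh(r)$ on $[0,s]$, then $r_x<s$ has probability at most $e^{-L}$.

At a marked site, $(\ln h)'\ge\beta Ur$ on $[0,2s_0]$. Hence $r_x<s_0$ has probability at most $e^{-\beta Us_0^2/2}\le e^{-\mathcal K}$.

Next suppose that $V_x\le\mu+W$ and that some neighbor has $r_y\ge s_{j-1}$, with $1\le j\le n/2$. On $[0,2s_j]$ we have $(V_x-\mu)r+gr^3\le4Ws_j=Js_{j-1}/2$, so that $(\ln h)'\ge\beta Js_{j-1}$. Hence $r_x<s_j$ has probability at most $e^{-\beta Js_{j-1}s_j}\le e^{-\mathcal K}$.

We say that a marked site \emph{fails} if $r_x<s_0$. An unmarked site fails if it is in the second situation for some $j$ and has $r_x<s_j$. Only the smallest admissible $j$ matters. Each site therefore fails with probability at most $e^{-\mathcal K}$, given $V$ and all other amplitudes.

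Consider a shortest path $x_0,\dots,x_d$ between marked sites, with $d\le n$. Suppose that $V\le\mu+W$ along it and that none of its sites fails. Induction from both ends gives $r_{x_i}\ge s_{\min(i,d-i)}$. Every bond of the path then has phase coupling
\begin{equation}\label{bond}
2\beta Jr_{x_i}r_{x_{i+1}}\ge2\beta Js_0^2(J/8W)^{d-1}\ge2\mathcal K .
\end{equation}

\emph{Step 2: passage to a Villain network.} Given the amplitudes, split each XY bond into $64$ equal parallel copies. A copy of coupling $k$ is a mixture of Villain bonds \cite{HW,AHPS}: there is a probability law $\eta_k$ such that $I_j(k)/I_0(k)=\int e^{-j^2t/2}\eta_k(dt)$ for all integers $j\ge0$. The XY correlation is thus the average of the Villain correlation over independent resistances of law $\eta_k$, reweighted by the Villain partition function. That partition function is a sum over conserved currents of products of factors $e^{-j^2t/2}$. It decreases with each resistance, as does the correlation. By (K2), dropping the reweighting gives a lower bound (compare the treatment of annealed interactions in \cite{DEG}). Moreover, for $t_0\le1$, Markov's inequality and (K3) give
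\begin{equation}\label{tail}
\eta_k(t>t_0)\le\frac{1-A(k)}{1-e^{-t_0/2}}\le\frac4{kt_0}.
\end{equation}

\emph{Step 3: coarse graining.} For $v\in\Z^2$, let $Q_v=4\ell v+[-\ell,\ell]^2$ and $B_v=4\ell v+[-6\ell,6\ell]^2$. To each pair of neighbors $v,v'$, attach the rectangle defining $\pi_n$, rotated if necessary and centered at $2\ell(v+v')$. If it contains the required chain, choose one and fill it in with shortest paths. This gives a lattice path that crosses both $Q_v$ and $Q_{v'}$.

Set $Y_v=1$ if the four rectangles at $v$ contain such chains and $V\le\mu+W$ on $B_v$. The $Y_v$ have a finite range of dependence, and $\PP(Y_v=0)\le C\epsilon_0$.

Let $t_0=t_*/[2(12\ell+1)^2]$. Set $Y'_v=1$ if no site of $B_v$ fails and if every copy in $B_v$ with coupling at least $\mathcal K/32$ has resistance at most $t_0$. Condition on $V$ and on all $Y'_{v'}$ with $v'$ at sup-distance more than $4$ from $v$. These involve neither the amplitudes in $B_v$ nor the copies touching $B_v$. By Step 1 and Eq.~(\ref{tail}), the conditional probability of $Y'_v=0$ is at most $C(\ell^2e^{-\mathcal K}+\ell^4/\mathcal K)$.

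Call $v$ \emph{good} if $Y_v=Y'_v=1$. Apply (K4) to $Y'$ at fixed $V$, then to $Y$, and then to the coarse bonds with two good ends. For $\epsilon_0$ small and $C_0$ large, these bonds dominate bond percolation of density $3/4$.

At a good $v$, the horizontal and vertical paths meet inside $Q_v$, and we choose a meeting point $y_v$. If $v$ and $v'$ are good neighbors, then $y_v$ and $y_{v'}$ are joined by a self-avoiding path in $B_v\cup B_{v'}$ whose bonds satisfy Eq.~(\ref{bond}). This path has at most $2(12\ell+1)^2$ bonds. A lattice bond belongs to at most $64$ such paths, so each path can be given its own copies.

We now delete the unused copies and disconnect the paths from each other except at their own endpoints. Both operations raise resistances, so they lower the correlations. Villain resistances add in series, so each path is a single bond of resistance at most $t_*$. By (K7),
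\begin{equation}
\sum_{y\in Q_0,\;z\in Q_v}\Gamma(z-y)\ge c/|v| .
\end{equation}
Since $\Gamma>0$ between neighbors, Eq.~(\ref{Gamma}) turns this into $g_1(x)\ge c/|x|$ for all $x\ne0$.

\section*{Phase reached after the quench}

\subsection*{Weak and strong quenches}

Here we prove Theorem 1(a). Let $\Delta=J\rho X=4J\rho\sin^2(k_0\delta/2)+\sigma^2/2g$. The hopping energy is at least $-4JN$. Taking $\mu=g\rho-4J$ and completing the square at each site gives $\Phi\le\beta\Delta+\ln(\pi\sqrt{2\pi T/g})$. With $T=\Delta$, we find
\begin{equation}\label{up}
\min\Phi\le\tfrac12\ln\Delta+C .
\end{equation}
For a lower bound, take a trial state in which $\psi_x$ is a real number $a_x$ plus an independent complex Gaussian of variance $\tau$. If its mean density and energy per site are $\rho'$ and $\cE'$, the Gibbs variational principle gives, for all $\beta$ and $\mu$,
\begin{equation}\label{low}
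\Phi\ge1+\ln(\pi\tau)+\beta[\cE-\cE'-\mu(\rho-\rho')].
\end{equation}
For uniform $a_x^2=\rho'-\tau$, one has $\cE'\le-4J\rho'+g\rho'^2/2+(4J+g\rho')\tau$.

\emph{Weak quench.} Take $\rho'=\rho$ and $\tau=\min[\rho,T/(4J+g\rho)]$. Then $\Phi\ge\ln(\pi\tau)$, and Eq.~(\ref{up}) shows that $T\to0$ as $\Delta\to0$. With $\rho'=\rho/2$ and the same $\tau$, we obtain
\begin{equation}
\tfrac38g\rho^2-\tfrac12(\mu+4J)\rho\le T\,[\min\Phi-\ln(\pi\tau)]\le o(1).
\end{equation}
Hence $\mu\ge\mu_1\equiv g\rho/2-4J$ for small $\Delta$.

Choose $B$ so large that the lowest eigenvalue of $-J\mathsf A$ in $B$ is below $\mu_1$. At $V=0$, the minimizers of $H-\mu_1N$ in $B$ are then nonzero. Their moduli are also minimizers, and so satisfy $(gr_x^2-\mu_1)r_x=J\sum_{y\sim x}r_y$. A zero at one site would propagate to all sites. By compactness, all minimizers thus have $r_0\ge2s$ for some $s>0$. As $T$ and $\sigma$ tend to zero, the measure in $B$ concentrates near these minimizers, so that $\overline{\PP_B(r_0<s)}\to0$ at $\mu=\mu_1$. By (K1) the same holds for $\mu\ge\mu_1$. Since $2\beta Js^2\to\infty$, Criterion S1 applies with $K=2K_c$.

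\emph{Strong quench.} Take $\tau=\rho/2$, with $a_x^2=\rho$ where $V_x<0$ and $a_x=0$ elsewhere. Then $\rho'=\rho$ and $\cE'\le C-\rho\sigma/\sqrt{2\pi}$. Equations (\ref{up}) and (\ref{low}) give $\beta\le C(\ln\sigma)/\sigma$, uniformly in $k_0$. Theorem 2(c), proved independently below, shows that $T_+\to0$ as $\sigma\to\infty$. The state is therefore normal.

\subsection*{Strong interactions}

Here we prove Theorem 1(b). We rescale the field and the energy so that $J=\rho=1$. Then $g\to\infty$, and $\sigma^2=2\xi g$ with $\xi=\gamma m/g\rho_0$ fixed. Write
\begin{equation}
r_x^2=1+y_x/\sqrt g,\qquad V_x=\sqrt g\,v_x,\qquad\mu=g+\sqrt g\,\tilde\mu .
\end{equation}
The single-site energy becomes
\begin{equation}
(V_x-\mu)r_x^2+\tfrac g2r_x^4=\tfrac12y_x^2+(v_x-\tilde\mu)y_x+V_x-\sqrt g\,\tilde\mu-g/2 .
\end{equation}
In Eq.~(\ref{Phi}), the term $V_x$ averages to zero and the last two terms cancel against $\beta(\cE-\mu)$.

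Since $r_xr_{x'}$ lies between $r_x^2$ and $r_{x'}^2$, replacing it by $1$ on all bonds changes $\beta H$ by at most $8\beta\sum_x|y_x|/\sqrt g$. Up to a constant that depends only on $g$, the function $\Phi$ therefore lies between the two quantities
\begin{equation}
\beta\big[4\sin^2(k_0\delta/2)-4\big]+f(2\beta)+\overline{\ln\int_{-\sqrt g}^\infty dy\;e^{-\beta[y^2/2+(v_0-\tilde\mu)y\pm8|y|/\sqrt g]}} .
\end{equation}
By dominated convergence, and because $\overline{v_0^2}=2\xi$, both tend to
\begin{equation}
\Phi_\infty=\beta(X-4)+f(2\beta)-\tfrac12\ln\beta+\tfrac12\beta\tilde\mu^2+\text{const}.
\end{equation}
Its minimum is at $\tilde\mu=0$ and $X=1/K+4[1-u(K)]$, with $K=2\beta$. By (K1) and (K5), the right side is continuous and decreases strictly from $\infty$ to $0$. The minimizer is thus unique. The functions $\Phi$ are convex in $(\beta,\beta\tilde\mu)$, so their convergence is locally uniform. Their minimizers therefore exist for large $g$ and converge:
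\begin{equation}
2\beta\to K(X),\qquad\mu/g\to1 .
\end{equation}

If $X<X_c$, then $K(X)>K_c$, and we choose $s<1$ with $s^2K(X)>K_c$. For $B=\{0\}$, $r_0^2$ is a truncated Gaussian whose center $(\mu-V_0)/g$ tends to $1$ in probability and whose variance $T/g$ tends to zero. Criterion S1 shows that the gas is superfluid.

If $X>X_c$, then $K(X)<K_c$. By (K5), there is a box $S$ in which the XY model at $K(X)$ satisfies $\frac12K(X)\sum\av{\cos(\theta_0-\theta_y)}_S<1$, the sum being over the bonds leaving $S$. In Eq.~(\ref{clean}), $g'=g/(1+2\xi/T)\to\infty$ and $\mu/g\to1$. In the fixed box $S$, the clean gas thus converges to this XY model. By (K8), $G'$ decays exponentially for large $g$, and so does $g_1$.

\section*{Critical temperature at fixed density}

\subsection*{Chemical potential}

Let $P_0(\mu)$ and $\varrho(\mu)$ be the pressure and the density at $J=0$. The mean of the truncated Gaussian gives $F(\mu)\le g\varrho(\mu)\le F(\mu)+\sqrt{gT}$. By (K1), $\rho\ge\varrho(\mu)$. Hence
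\begin{equation}\label{muup}
\mu\le\mu_*\quad\text{at all }T,\qquad\mu\to-\infty\quad\text{as }T\to\infty .
\end{equation}
The second statement holds because $\varrho(\mu)\to\infty$ as $T\to\infty$ at fixed $\mu$.

Jensen's inequality and $2r_xr_y\le r_x^2+r_y^2$ give $P_0(\mu)\le P(\mu)\le P_0(\mu+4J)$. By convexity, for any $d>0$,
\begin{equation}
\beta\rho d\le P(\mu+d)-P(\mu)\le P_0(\mu+d+4J)-P_0(\mu)\le\beta(d+4J)\,\varrho(\mu+d+4J).
\end{equation}
It follows that
\begin{equation}\label{mulow}
F(\mu+d+4J)\ge\frac{g\rho}{1+4J/d}-\sqrt{gT}.
\end{equation}

\subsection*{Arbitrary disorder}

We prove Theorem 2(a). At high temperature, take $n=1$ and $U=8J$ in Criterion N. By Eq.~(\ref{muup}), the moments of $D_0$ tend to zero, so that Eq.~(\ref{N}) holds and $T_+<\infty$.

At low temperature, Eq.~(\ref{mulow}) with $d=4J$ gives $\mu\ge\mu_0$ for some $\mu_0$ independent of $T$. Take $U=2J$. Since $q=\PP(V_0\le\mu_0-U)>0$, (P3) provides an $n$ with $p_c(n)<q$. We then choose $\ell$ by (P2), and finally $W$, so that the first two conditions of Eq.~(\ref{S2}) hold. The third holds for all small $T$, and therefore $T_->0$.

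\subsection*{Small hopping}

We prove Theorem 2(b). Fix $U>0$, independent of $J$, such that
\begin{equation}
p_c(n)<\PP(V_0\le\mu_*-2U),\qquad\PP(V_0<\mu_*+U)<p_c(n-1).
\end{equation}
By Eq.~(\ref{muup}) and (P1), the left side of Eq.~(\ref{N}) is at most $CJ^n(1+1/T)$. For small $J$, this gives $T_+\le CJ^n$.

For $T\le J$ and $J$ small, Eq.~(\ref{mulow}) with $d=\sqrt J$ gives $\mu\ge\mu_*-U$. We can then choose $\ell$ and $W$, independent of $J$ and $T$, that satisfy the first two conditions of Eq.~(\ref{S2}). The third reduces to $T\le cJ^n$. This proves Eq.~(\ref{stair}).

\subsection*{Strong disorder}

We prove Theorem 2(c), in units where $J=\rho=1$. Write $\mu_*=-a\sigma$, and let $\phi$ be the standard Gaussian density. As $\sigma\to\infty$, Eq.~(\ref{TF}) gives $g\sim\sigma\phi(a)/a^2$ and $p\sim\phi(a)/a$, so that
\begin{equation}\label{p}
a\sim\sqrt{2\ln\sigma},\qquad p\sim ga/\sigma .
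\end{equation}
Shifting $\mu_*$ by $t\sigma/a$, with $t$ bounded, multiplies both $F$ and $p$ by $e^t[1+o(1)]$. Choose
\begin{equation}
U=\sigma/\ln\sigma=o(\sigma/a),\qquad W=\sigma\ln\sigma,
\end{equation}
and fix $\epsilon\in(0,1/2)$.

\emph{Upper bound on $T_+$.} Take $n=\lfloor(1-\epsilon)r_c/\sqrt p\rfloor$. By Eq.~(\ref{muup}), $q\le[1+o(1)]p$ at all temperatures. By (P3), the marked sites are then subcritical and $\chi_{n-1}(q)=O(n^2)$. Also $D_0\le|V_0|$ for large $\sigma$. The left side of Eq.~(\ref{N}) is thus at most $\sigma^C(4/U)^n(1+1/T)$. The gas is normal for all $T\ge\exp[-(1-2\epsilon)r_cp^{-1/2}\ln\sigma]$.

\emph{Lower bound on $T_-$.} For $T\le1/\sigma$, Eq.~(\ref{mulow}) with $d=U$ gives $\mu\ge\mu_*-o(\sigma/a)$. Hence $\PP(V_0\le\mu-U)\ge[1-o(1)]p$. Take $n=\lceil(1+\epsilon)r_c/\sqrt p\rceil$. By (P3), the first condition of Eq.~(\ref{S2}) holds with $\ell=Mn$ and $M$ fixed. The second holds because $\ell^2=O(\sigma)$, while $\PP(V_0>\mu+W)$ decays faster than any power of $\sigma$. The third holds for all $T\le\exp[-(1+2\epsilon)r_cp^{-1/2}\ln\sigma]$.

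Since $\epsilon$ is arbitrary, $\ln(1/T_\pm)\sim r_cp^{-1/2}\ln\sigma$. Inserting Eq.~(\ref{p}) and restoring units gives Eq.~(\ref{strong}).

\begin{thebibliography}{99}
\bibitem{Polkovnikov} A. Polkovnikov, K. Sengupta, A. Silva, and M. Vengalattore, Rev. Mod. Phys. \textbf{83}, 863 (2011).
\bibitem{KT} J. M. Kosterlitz and D. J. Thouless, J. Phys. C \textbf{6}, 1181 (1973).
\bibitem{Hadzibabic} Z. Hadzibabic \emph{et al.}, Nature \textbf{441}, 1118 (2006).
\bibitem{Situ} G. Situ and J. W. Fleischer, Nat. Photonics \textbf{14}, 517 (2020).
\bibitem{Abuzarli} M. Abuzarli, N. Cherroret, T. Bienaim\'e, and Q. Glorieux, Phys. Rev. Lett. \textbf{129}, 100602 (2022).
\bibitem{SDC} T. Scoquart, D. Delande, and N. Cherroret, arXiv:2205.07551.
\bibitem{Bertoli} G. Bertoli, V. P. Michal, B. L. Altshuler, and G. V. Shlyapnikov, Phys. Rev. Lett. \textbf{121}, 030403 (2018).
\bibitem{Carleo} G. Carleo, G. Bo\'eris, M. Holzmann, and L. Sanchez-Palencia, Phys. Rev. Lett. \textbf{111}, 050406 (2013).
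\bibitem{Falco} G. M. Falco, T. Nattermann, and V. L. Pokrovsky, Phys. Rev. B \textbf{80}, 104515 (2009).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{81}, 527 (1981).
\bibitem{vEL} D. van Engelenburg and M. Lis, arXiv:2110.09465.
\bibitem{DG} P. Dario and C. Garban, arXiv:2311.16546.
\bibitem{DEG} P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.
\bibitem{Pei} Y. R. Pei, arXiv:2609.14201.
\bibitem{Rasmussen} K. \O. Rasmussen, T. Cretegny, P. G. Kevrekidis, and N. Gr\o nbech-Jensen, Phys. Rev. Lett. \textbf{84}, 3740 (2000).
\bibitem{MC} M. Hasenbusch, J. Phys. A \textbf{38}, 5869 (2005); J. Tobochnik and G. V. Chester, Phys. Rev. B \textbf{20}, 3761 (1979).
\bibitem{Trombettoni} A. Trombettoni, A. Smerzi, and P. Sodano, New J. Phys. \textbf{7}, 57 (2005).
\bibitem{Small} E. Small, R. Pugatch, and Y. Silberberg, Phys. Rev. A \textbf{83}, 013806 (2011).
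\bibitem{Gouker} M. Gouker and F. Family, Phys. Rev. B \textbf{28}, 1449 (1983); M. Majewski and K. Malarz, Acta Phys. Pol. B \textbf{38}, 2191 (2007).
\bibitem{Mertens} S. Mertens and C. Moore, Phys. Rev. E \textbf{86}, 061109 (2012). Their threshold $1.0988$ for aligned squares equals $r_c^2/2$.
\bibitem{AHL} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B \textbf{4}, 2612 (1971).
\bibitem{KSS} I. Ya. Korenblit, E. F. Shender, and B. I. Shklovskii, Phys. Lett. A \textbf{46}, 275 (1973).
\bibitem{GM} C. Garban and N. de Montgolfier, arXiv:2610.16824.
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, Berlin, 1999).
\bibitem{Amos} D. E. Amos, Math. Comp. \textbf{28}, 239 (1974).
\bibitem{LSS} T. M. Liggett, R. H. Schonmann, and A. M. Stacey, Ann. Probab. \textbf{25}, 71 (1997).
\bibitem{BFL} J. Bricmont, J. R. Fontaine, and L. J. Landau, Commun. Math. Phys. \textbf{56}, 281 (1977).
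\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977); A. Messager, S. Miracle-Sol\'e, and J. Ruiz, Ann. Inst. H. Poincar\'e A \textbf{40}, 85 (1984).
\bibitem{BFS} D. Brydges, J. Fr\"ohlich, and T. Spencer, Commun. Math. Phys. \textbf{83}, 123 (1982).
\bibitem{AB} M. Aizenman and D. J. Barsky, Commun. Math. Phys. \textbf{108}, 489 (1987).
\bibitem{KST} L. K\"ohler-Schindler and V. Tassion, arXiv:2011.04618.
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D \textbf{38}, 2009 (1988).
\bibitem{HW} P. Hartman and G. S. Watson, Ann. Probab. \textbf{2}, 593 (1974).
\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.
\end{thebibliography}

\end{document}
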